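\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\ffi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\So}{\mathcal S^1}
\newcommand{\Ho}{\mathcal H^1}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Fn}{\mathcal F^{(n)}}
\newcommand{\Fs}{\mathcal F^{\mathrm{sym}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\mathrm d}
\newcommand{\del}{\mathrm d^{\mathrm{el}}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\flt}{\stackrel{\mathrm{flat}}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\title[A short proof for the generalized $XY$ model]{Fractional vortices and string defects\\ in a generalized $XY$ model:\\ a short proof of $\Gamma$-convergence}
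\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badal, Cicalese, De Luca and Ponsiglione computed the $\Gamma$-limit of a planar $XY$ model whose potential has $n$ wells. The limit is the renormalized energy of a family of fractional vortices plus the anisotropic length of the strings attached to them. We give a short proof of their theorem in full generality. Compactness and the lower bound follow from a single inequality. The recovery sequence is explicit: its vortex cores contain a fixed number of sites, and its strings are produced by rounding to the $n$-th root nearest to a translate of the limit field. No currents, no lifting theorem in $BV$ and no approximation of the jump set are needed.
\end{abstract}

\maketitle

\noindent{\bf Mathematical Classification:} 49J45, 82B20, 26B30

\tableofcontents

\section*{Introduction}

In the planar $XY$ model a unit vector sits at each site of $\ep\Z^2\cap\Omega$, and neighboring sites interact through a $2\pi$-periodic function of their phase difference. The limit $\ep\to0$ is well understood. Each vortex of degree $\pm1$ costs $\pi|\log\ep|$ \cite{AC,ACP}. What remains after subtracting this cost is a renormalized energy $\W$, of the kind introduced in \cite{BBH}, plus a constant $\gamma$ per vortex \cite{ADGP}.

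Motivated by disclinations in liquid crystals and by partial dislocations, Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP} studied a field $u=e^{i\ffi}$ whose potential has $n$ wells per period, one at height $0$ and the others at height $\ep$. The power $u^n$ behaves as an ordinary $XY$ spin. Hence $u$ has vortices of degree $\pm\frac1n$, and it jumps across curves, called strings, that issue from them. The main theorem of \cite{BCDP} states that the energies, diminished by $M\pi|\log\ep|$, $\Gamma$-converge to
\[
\Fn_0(u)=\W(u^n)+M\gamma+\int_{S_u}|\nu_u|_1\,\ud\Ho .
\]
We give a short proof of this result, with the same hypotheses and conclusions (Theorem \ref{main}).

In the original proof, the lower bound localizes the energy in tubes around $S_u$ and compares it with a family of auxiliary surface energies. The upper bound is the longest part. It uses integer currents to cut the vortex cores, together with the lifting theorem of \cite{DI}, the density of smooth circle-valued maps \cite{SU}, and the density of polyhedral partitions \cite{BCG}, which has to be adapted to a slit domain. Similar limits have been derived for Ginzburg--Landau energies \cite{GMM,BC} and for partial edge dislocations \cite{BCGO}. In \cite{GMM} too the recovery sequence is the delicate point, since the constraint on $u^n$ prevents a direct use of the standard density theorems. The work closest in aim to ours is by Bach \cite{Bach}. She introduces a different discrete energy, built explicitly from an $XY$ energy and a weak-membrane energy, and obtains for it simpler proofs of compactness and of the lower bound.

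Our proof rests on three observations.

First, the original energy already dominates a weak-membrane energy bond by bond, with asymptotically sharp constants; see \eqref{membrane}. Slicing then gives one inequality, \eqref{key}, which contains both the compactness and the lower bound. The comparison with weak membranes is in the spirit of \cite{Bach,BCGO}, and the slicing argument is the classical one \cite{Ch95}.

Second, the problem that defines $\gamma$ is scale invariant, so the cores of the recovery sequence can be given radius $R\ep$ with $R$ fixed. Such a core has $O(R^2)$ bonds, and any choice of $n$-th roots inside it costs only $O(R^2\ep)$. The core problem for the $n$-well energy thus disappears. (Cores that shrink with $\ep$ are used in \cite{IJ,BC} for another purpose, namely to control curvature errors.)

Third, the strings need not be approximated. We build an ordinary $XY$ configuration, and at each site we take the $n$-th root of its spin that is nearest to the target field at a slightly translated point. Outside the cores, a bond then pays $\ep$ only if its translate crosses the jump set. On average over the translation, $\ep$ times the number of crossings is the anisotropic length. Averaging over translations is a known device for discrete free-discontinuity energies \cite{Ch99,BeChGo}. Here we apply it only to the choice of the root, so it does not disturb the vortices. The last two observations are the main simplification. The construction also covers the case $\W(u^n)=+\infty$.

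Apart from textbook facts on Sobolev and $BV$ functions, we quote one result, Theorem \ref{XY}, which concerns the ordinary $XY$ model. It is a part of what \cite{BCDP} also takes from \cite{ADGP}. No result proved in \cite{BCDP} is used.

\section{Preliminaries on $BV$ and $SBV$ functions}

We identify $\R^2$ with $\C$ and write $z\wedge z'=z_1z_2'-z_2z_1'$, $z^\perp=iz$ and $|z|_1=|z_1|+|z_2|$. As in \cite{AFP}, $\nabla g$, $S_g$ and $\nu_g$ are the approximate gradient, the jump set and its normal. The space $SBV^2$ consists of the $SBV$ functions with $\nabla g\in L^2$ and with jump set of finite measure. We use freely the chain rule, and the fact that finite subsets of the plane are removable for bounded $W^{1,1}$ and $SBV$ functions.

\begin{theorem}[Compactness and lower semicontinuity {\cite[Theorems 4.7 and 4.8]{AFP}}]\label{Amb}
Let $A\subset\R^m$ be open and bounded, and let $g_h\in SBV(A;\C)$ satisfy
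\begin{equation}\label{bound}
\sup_h\Big(\|g_h\|_{L^\infty(A)}+\int_A|\nabla g_h|^2\,\ud x+\mathcal H^{m-1}(S_{g_h})\Big)<+\infty .
\end{equation}
Then $\{g_h\}$ is precompact in $L^1(A)$. If $g_h\to g$ in $L^1(A)$, then $g\in SBV^2(A;\C)$, and the last two terms in \eqref{bound} are each lower semicontinuous along the sequence.
\end{theorem}

We write $g_h\weakly g$ in $SBV^2_\loc(U)$ if, on every open $A\Subset U$, the bound \eqref{bound} holds for large $h$ and $g_h\to g$ in $L^1(A)$.

\begin{theorem}[Slicing {\cite[Section 3.11]{AFP}}]\label{slice}
Let $A\subset\R^2$ be open, $g\in SBV(A;\C)$ and $l\in\{1,2\}$. For a.e.\ line $L$ parallel to $e_l$, the restriction $g|_L$ belongs to $SBV(A\cap L)$, has approximate derivative $\partial_lg=\nabla g\,e_l$, and has jump set $S_g\cap L$. Moreover, if $\ud L$ is the Lebesgue measure in the transversal coordinate,
\[
\int\#(S_g\cap L)\,\ud L=\int_{S_g}|\nu_g\cdot e_l|\,\ud\Ho .
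\]
\end{theorem}

\begin{theorem}[Extension {\cite[Proposition 3.21]{AFP}}]\label{ext}
If $\Omega\subset\R^2$ is a bounded Lipschitz open set, every $g\in BV(\Omega)$ has an extension in $BV(\R^2)$ with $|Dg|(\partial\Omega)=0$.
\end{theorem}

\section{Description of the problem}

The setting is that of \cite{BCDP}. We fix an integer $n\ge1$ and a bounded, simply connected open set $\Omega\subset\R^2$ with Lipschitz boundary. Throughout, $0<\ep<1$.

\subsection{The discrete lattice}
Let $Q=[0,1]^2$. A \emph{cell} is a square $p+\ep Q$ with $p\in\ep\Z^2$. A \emph{bond} is an oriented segment $b=[p,p+\ep e_l]$ with $l\in\{1,2\}$. For $D\subset\R^2$, let $D_\ep$ be the union of the cells contained in $\overline D$. Let $D^0_\ep$ and $D^1_\ep$ be the sets of lattice points and of bonds in $D_\ep$, and let $\partial_\ep D=\ep\Z^2\cap\partial D_\ep$.

\subsection{Discrete functions and their vorticity}
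For a lattice function $g$ and a bond $b=[p,q]$, set $\ud g(b)=g(q)-g(p)$. If $\vth:\Omega^0_\ep\to\R$, let $\del\vth(b)$ be the representative of $\ud\vth(b)$ modulo $2\pi$ in $(-\pi,\pi]$. For a cell $c\subset\Omega_\ep$, let $2\pi\alpha(c)$ be the counterclockwise circulation of $\del\vth$ along $\partial c$. The vorticity measure is
\[
\mu(\vth)=\pi\sum_{c\subset\Omega_\ep}\alpha(c)\,\delta_{\text{center of }c}.
\]
It depends only on $\vth$ modulo $2\pi$. Flat convergence is convergence in the dual norm of $W^{1,\infty}_0(\Omega)$.

\subsection{The discrete energy}
Let $f:\R\to[0,+\infty)$ be continuous and $2\pi$-periodic, with
\[
f^{-1}(0)=2\pi\Z,\qquad f(t)\ge1-\cos t,\qquad f(t)=\tfrac12t^2+O(t^3)\ \text{ as }t\to0 .
\]
Set $f^{(n)}_\ep(t)=\max\{f(nt),\ep\}$ if $\dist(t,2\pi\Z)>\frac\pi n$, and $f^{(n)}_\ep(t)=f(nt)$ otherwise. The energies of \cite{BCDP} are half-sums over ordered pairs of neighbors. To write them as sums over bonds, put
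\[
E_\ep(t)=\tfrac12\big(f^{(n)}_\ep(t)+f^{(n)}_\ep(-t)\big),\qquad F(t)=\tfrac12\big(f(t)+f(-t)\big).
\]
Then
\[
\Fn_\ep(\ffi,D)=\sum_{b\in D^1_\ep}E_\ep(\ud\ffi(b)),\qquad \Fs_\ep(\vth,D)=\sum_{b\in D^1_\ep}F(\ud\vth(b)).
\]
We omit $D$ when $D=\Omega$. To a function $\ffi_\ep:\Omega^0_\ep\to\R$ we associate
\[
u_\ep=e^{i\ffi_\ep},\qquad\vth_\ep=n\ffi_\ep,\qquad v_\ep=u_\ep^n,\qquad\mu_\ep=\mu(\vth_\ep).
\]
A bond $b\in\Omega_\ep^1$ is a \emph{jump bond} if $\dist(\ud\ffi_\ep(b),2\pi\Z)>\frac\pi n$, that is, if $|\ud u_\ep(b)|>2\sin\frac\pi{2n}$. Let $JB_\ep$ be the set of jump bonds. Clearly
\begin{equation}\label{compare}
\Fs_\ep(\vth_\ep,D)\le\Fn_\ep(\ffi_\ep,D)\le\Fs_\ep(\vth_\ep,D)+\ep\,\#JB_\ep .
\end{equation}
Writing $E(b)=E_\ep(\ud\ffi_\ep(b))$, we also have
\begin{equation}\label{bond}
\begin{gathered}
\tfrac12|\ud v_\ep(b)|^2=1-\cos\ud\vth_\ep(b)\le E(b),\\
E(b)\ge\ep\ \text{ if }b\in JB_\ep,\qquad|\ud u_\ep(b)|\le|\ud v_\ep(b)|\ \text{ if }b\notin JB_\ep .
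\end{gathered}
\end{equation}
Finally,
\begin{equation}\label{membrane}
E(b)<\ep\quad\Longrightarrow\quad E(b)\ge(1-\ep)\,\frac{n^2}2\,|\ud u_\ep(b)|^2 .
\end{equation}
Indeed, if $E(b)<\ep$, then $\ud\ffi_\ep(b)$ has a representative $t\in[-\frac\pi n,\frac\pi n]$ modulo $2\pi$, and $2\sin^2\frac{nt}2\le E(b)<\ep$. Since $|\sin s|\ge|s|\cos s$ for $|s|\le\frac\pi2$, we get $E(b)\ge\frac{n^2t^2}2\cos^2\frac{nt}2\ge(1-\ep)\frac{n^2t^2}2$. It remains to note that $|t|\ge|\ud u_\ep(b)|$.

\subsection{Extensions of the discrete functions}
We identify a lattice function $g$ with the function equal to $g(p)$ on $p+\ep[0,1)^2$. The theorem is stated in terms of a second extension, $\hat u_\ep$. A cell $p+\ep Q\subset\Omega_\ep$ is a \emph{jump cell} if one of its edges is a jump bond, and in its interior we set $\hat u_\ep=u_\ep(p)$. Every other cell of $\Omega_\ep$ is cut into two triangles by the diagonal through $p$, and on each triangle $\hat u_\ep$ is the affine interpolation of $u_\ep$. Outside $\Omega_\ep$ we set $\hat u_\ep=0$.

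\section{The main result}

\subsection{The $\Gamma$-limit}
For $v\in W^{1,1}(\Omega;\So)$, let $j(v)=v\wedge\nabla v$, so that $|j(v)|=|\nabla v|$. The distributional Jacobian is $Jv=\frac12\curl j(v)$, that is,
\[
\langle Jv,\eta\rangle=\frac12\int_\Omega j(v)^\perp\cdot\nabla\eta\,\ud x\qquad\text{for }\eta\in C_c^\infty(\Omega).
\]
Let $\theta$ be the polar angle. Given $\mu=\pi\sum_{k=1}^Md_k\delta_{x_k}$, with distinct $x_k\in\Omega$ and $d_k=\pm1$, we set
\[
U=\Omega\setminus\{x_1,\dots,x_M\},\qquad\Omega^\sigma=\Omega\setminus\bigcup_k\overline{B}_\sigma(x_k),\qquad v_\mu=\prod_ke^{id_k\theta(\cdot-x_k)} .
\]
The radius $\sigma\in(0,1)$ is always so small that the closed discs $\overline B_\sigma(x_k)$ are disjoint and contained in $\Omega$. Let $\D_M$ be the class of all $v\in W^{1,1}(\Omega;\So)$ such that $Jv$ is a measure $\mu$ of this form and $v\in H^1_\loc(U)$. The renormalized energy of $v\in\D_M$ is
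\[
\W(v)=\lim_{\sigma\to0}\W_\sigma(v),\qquad\W_\sigma(v)=\frac12\int_{\Omega^\sigma}|\nabla v|^2\,\ud x+M\pi\log\sigma .
\]
We need the following standard representation (compare \cite{BBH,GMM}).

\begin{lemma}\label{phase}
Let $v\in\D_M$ and $\mu=Jv$. Then $v=e^{i\psi}v_\mu$ for some real $\psi\in W^{1,1}(\Omega)\cap H^1_\loc(U)$, and
\begin{equation}\label{Wformula}
\W(v)=\W_\sigma(v)+\frac12\sum_k\int_{B_\sigma(x_k)}|j(v)-d_k\nabla\theta(\cdot-x_k)|^2\,\ud x\ \in(-\infty,+\infty].
\end{equation}
Moreover, $\W(v)<+\infty$ if and only if $\psi\in H^1(\Omega)$, and $\psi\mapsto\W(e^{i\psi}v_\mu)$ is continuous on $H^1(\Omega)$.
\end{lemma}

\begin{proof}
The field $j(v)-j(v_\mu)\in L^1(\Omega)\cap L^2_\loc(U)$ is curl free, hence equal to $\nabla\psi$ for some $\psi$ in the stated class. Then $j(ve^{-i\psi}/v_\mu)=0$, so $v=e^{i\psi}v_\mu$ after adding a constant to $\psi$.

If $\xi$ is the gradient of an $H^1$ function on an annulus $C=B_\sigma(a)\setminus\overline B_\tau(a)$, its circulation on a.e.\ circle centered at $a$ vanishes. Therefore
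\begin{equation}\label{annulus}
\frac12\int_C|\xi\pm\nabla\theta(\cdot-a)|^2\,\ud x=\pi\log\frac\sigma\tau+\frac12\int_C|\xi|^2\,\ud x .
\end{equation}
Take $a=x_k$ and $\xi=j(v)-d_k\nabla\theta(\cdot-x_k)$, and let $\tau\to0$. This gives \eqref{Wformula}. The last assertions follow because each field that is squared and integrated on the right of \eqref{Wformula} differs from $\nabla\psi$ by a bounded field independent of $\psi$.
\end{proof}

The core energy is
\begin{equation}\label{gamma}
\gamma=\lim_{R\to\infty}(\gamma_R-\pi\log R),\qquad\gamma_R=\min\{\Fs_1(\vth,B_R):\vth=\theta\text{ on }\partial_1B_R\}.
\end{equation}
By scaling, the same minimum problem in $B_\sigma$ with spacing $\ep$, which is the one used in \cite{ADGP,BCDP}, has value $\gamma_{\sigma/\ep}$. The limit exists and is finite by Theorem \ref{XY} below. The domain of the $\Gamma$-limit is
\[
\D^n_M=\big\{u\in SBV(\Omega;\So):\ u^n\in\D_M,\ u\in SBV^2_\loc(\Omega\setminus\supp Ju^n),\ \Ho(S_u)<+\infty\big\},
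\]
and for $u\in\D^n_M$ we set
\[
\Fn_0(u)=\W(u^n)+M\gamma+\int_{S_u}|\nu_u|_1\,\ud\Ho .
\]

\subsection{The $\Gamma$-convergence result}

\begin{theorem}[\cite{BCDP}]\label{main}
Let $n,M\in\N$.

\smallskip\noindent
{\rm(i) (Compactness)} Assume that
\begin{equation}\label{energybound}
\Fn_\ep(\ffi_\ep)\le M\pi|\log\ep|+C .
\end{equation}
Then, up to a subsequence, $\mu_\ep\flt\mu=\pi\sum_{k=1}^Nd_k\delta_{x_k}$, with distinct $x_k\in\Omega$, $d_k\in\Z\setminus\{0\}$ and $\sum_k|d_k|\le M$. If $\sum_k|d_k|=M$, then $|d_k|=1$ for all $k$, and along a further subsequence $\hat u_\ep\weakly u$ in $SBV^2_\loc(\Omega\setminus\supp\mu)$ for some $u\in\D^n_M$ with $Ju^n=\mu$.

\smallskip\noindent
{\rm(ii) ($\Gamma$-liminf inequality)} If $u\in\D^n_M$, $\mu_\ep\flt Ju^n$ and $\hat u_\ep\to u$ in $L^1(\Omega)$, then
\[
\liminf_{\ep\to0}\big(\Fn_\ep(\ffi_\ep)-M\pi|\log\ep|\big)\ge\Fn_0(u).
\]

\smallskip\noindent
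{\rm(iii) ($\Gamma$-limsup inequality)} For every $u\in\D^n_M$ there are $\ffi_\ep$ such that $\mu_\ep\flt Ju^n$, $\hat u_\ep\weakly u$ in $SBV^2_\loc(\Omega\setminus\supp Ju^n)$, and
\[
\lim_{\ep\to0}\big(\Fn_\ep(\ffi_\ep)-M\pi|\log\ep|\big)=\Fn_0(u).
\]
\end{theorem}

Here is what we use about the ordinary $XY$ model, in the present normalization.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{ADGP}}]\label{XY}
The limit in \eqref{gamma} exists and is finite. If $\Fs_\ep(\vth_\ep)\le M\pi|\log\ep|+C$, then, up to a subsequence, $\mu(\vth_\ep)\flt\pi\sum_{k=1}^Nd_k\delta_{x_k}$, with distinct $x_k\in\Omega$, $d_k\in\Z\setminus\{0\}$ and $\sum_k|d_k|\le M$. If $\sum_k|d_k|=M$, then $|d_k|=1$ for all $k$ and, for every small $\sigma$,
\begin{equation}\label{corelb}
\liminf_{\ep\to0}\Big(\sum_k\Fs_\ep(\vth_\ep,B_\sigma(x_k))-M\pi\log\frac\sigma\ep\Big)\ge M\gamma .
\end{equation}
\end{theorem}

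Inequality \eqref{corelb} is the $\Gamma$-liminf inequality of \cite{ADGP} applied in each disc $B_\sigma(x_k)$, where a single vortex at the center has renormalized energy $\pi\log\sigma$.

\section{Proof of Theorem \ref{main}}

\subsection{Proof of (i): Compactness}
We first consider regions where the energy stays bounded.

\begin{lemma}\label{local}
Let $U\subset\Omega$ be open, and assume that $\limsup_{\ep\to0}\Fn_\ep(\ffi_\ep,A)<+\infty$ for every open $A\Subset U$. Then $\hat u_\ep$ satisfies \eqref{bound} on each such $A$ for small $\ep$, and $\hat u_\ep-u_\ep\to0$ in $L^1_\loc(U)$.

If moreover $\hat u_\ep\to u$ in $L^1_\loc(U)$, then $u\in SBV^2_\loc(U;\So)$, $v:=u^n\in H^1_\loc(U)$, and the following hold.
\begin{itemize}
\item[(a)] For every $\eta\in C_c^\infty(\Omega)$ with $\supp\nabla\eta\subset U$,
\[
\langle\mu_\ep,\eta\rangle\to\frac12\int_Uj(v)^\perp\cdot\nabla\eta\,\ud x .
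\]
\item[(b)] For every open $V\subset U$,
\[
\liminf_{\ep\to0}\Fn_\ep(\ffi_\ep,V)\ge\frac12\int_V|\nabla v|^2\,\ud x+\int_{S_u\cap V}|\nu_u|_1\,\ud\Ho .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Bounds.} Let $A\Subset A'\Subset U$ and let $\ep$ be small. By \eqref{bond}, on a cell $c$ that is not a jump cell,
\[
\int_c|\nabla\hat u_\ep|^2\,\ud x=\frac12\sum_{b\subset\partial c}|\ud u_\ep(b)|^2\le\sum_{b\subset\partial c}E(b).
\]
In $A$, the function $\hat u_\ep$ jumps only on the boundaries of jump cells, and each jump bond costs at least $\ep$. Hence
\[
\int_A|\nabla\hat u_\ep|^2\,\ud x\le2\Fn_\ep(\ffi_\ep,A'),\qquad\Ho(S_{\hat u_\ep}\cap A)\le8\Fn_\ep(\ffi_\ep,A').
\]
Also $|\hat u_\ep|\le1$ and $|\hat u_\ep-u_\ep|\le\sqrt2\,\ep|\nabla\hat u_\ep|$ a.e.\ in $A$. This proves the first assertion.

Let now $\hat u_\ep\to u$. Then $u\in SBV^2_\loc(U;\So)$ by Theorem \ref{Amb}, and $v_\ep\to v$ in $L^2_\loc(U)$. The quotients $D_lv_\ep=\ep^{-1}(v_\ep(\cdot+\ep e_l)-v_\ep)$ are bounded in $L^2_\loc(U)$ by \eqref{bond}. So $v\in H^1_\loc(U)$ and $D_lv_\ep\weakly\partial_lv$ in $L^2_\loc(U)$.

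\emph{Step 2: Proof of (a).} Let $b^+$ and $b^-$ be the centers of the cells to the left and to the right of $b=[p,p+\ep e_l]$. Summation by parts gives, for small $\ep$,
\[
\langle\mu_\ep,\eta\rangle=\frac12\sum_b\del\vth_\ep(b)\,\big(\eta(b^+)-\eta(b^-)\big),
\]
and only bonds within distance $\ep$ of $\supp\nabla\eta$ contribute. Since $|t-\sin t|\le C(1-\cos t)$ for $|t|\le\pi$, replacing $\del\vth_\ep(b)$ by $\sin\ud\vth_\ep(b)=v_\ep(p)\wedge\ud v_\ep(b)$ changes the sum by $O(\ep)$. Moreover, $\eta(b^+)-\eta(b^-)=\ep\,e_l^\perp\cdot\nabla\eta+O(\ep^2)$ on $p+\ep Q$. Thus
\[
\langle\mu_\ep,\eta\rangle=\frac12\sum_{l=1}^2\int_U(v_\ep\wedge D_lv_\ep)\,e_l^\perp\cdot\nabla\eta\,\ud x+O(\ep),
\]
and (a) follows from Step 1.

\emph{Step 3: Proof of (b).} Pass to a subsequence along which the lower limit is a limit. Fix an open $A\Subset V$ and $l\in\{1,2\}$. For $x\in p+\ep[0,1)^2$ and $b=[p,p+\ep e_l]$, set
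\[
g_\ep(x)=\begin{cases}u_\ep(p)+\ep^{-1}\big((x-p)\cdot e_l\big)\,\ud u_\ep(b)&\text{if }E(b)<\ep,\\ u_\ep(p)&\text{if }E(b)\ge\ep.\end{cases}
\]
By \eqref{bond}, $|g_\ep-u_\ep|\le\sqrt{2\ep}$. So, along a further subsequence, $g_\ep\to u$ in $L^1(A\cap L)$ for a.e.\ line $L$ parallel to $e_l$. For $g\in SBV(A\cap L)$, let
\[
G_L(g)=\frac{n^2}2\int_{A\cap L}|g'|^2\,\ud\Ho+\#S_g .
\]
A bond with $E(b)\ge\ep$ produces at most one jump of $g_\ep|_L$, and only for the lines in a strip of width $\ep$. Any other bond produces no jump and contributes at most $\frac{n^2}2|\ud u_\ep(b)|^2$ to $\int G_L(g_\ep|_L)\,\ud L$. By \eqref{membrane}, for small $\ep$,
\[
\sum_{b\in V^1_\ep,\ b\parallel e_l}E(b)\ge(1-\ep)\int G_L(g_\ep|_L)\,\ud L .
\]
By Fatou's lemma, Theorem \ref{Amb} with $m=1$, and Theorem \ref{slice}, the lower limit of the right side is at least
\[
\int G_L(u|_L)\,\ud L=\frac{n^2}2\int_A|\partial_lu|^2\,\ud x+\int_{S_u\cap A}|\nu_u\cdot e_l|\,\ud\Ho .
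\]
Sum over $l$, use $|\nabla v|=n|\nabla u|$, and let $A$ increase to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The assertions on $\mu$ follow from \eqref{compare} and Theorem \ref{XY}. Assume that $\sum_k|d_k|=M$. Passing to a subsequence, let $\Lambda<+\infty$ be the limit of $\Fn_\ep(\ffi_\ep)-M\pi|\log\ep|$. The set $\Omega^\sigma$ and the discs $B_\sigma(x_k)$ have no bonds in common, so \eqref{compare} and \eqref{corelb} give
\[
\limsup_{\ep\to0}\Fn_\ep(\ffi_\ep,\Omega^\sigma)\le\Lambda-M\pi\log\sigma-M\gamma .
\]
Hence Lemma \ref{local} applies in $U=\Omega\setminus\supp\mu$. By Theorem \ref{Amb} and a diagonal argument, $\hat u_\ep\weakly u$ in $SBV^2_\loc(U)$ along a subsequence. With $v=u^n$, Lemma \ref{local}(b) yields
\begin{equation}\label{key}
\W_\sigma(v)+M\gamma+\int_{S_u\cap\Omega^\sigma}|\nu_u|_1\,\ud\Ho\le\Lambda\qquad\text{for all small }\sigma .
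\end{equation}

In particular, $\int_{\Omega^\sigma}|\nabla v|^2\,\ud x\le C|\log\sigma|$. By the Cauchy--Schwarz inequality, the integral of $|\nabla v|$ over $B_{2\sigma}(x_k)\setminus B_\sigma(x_k)$ is at most $C\sigma|\log\sigma|^{1/2}$. Summing over dyadic radii, we get $v\in W^{1,1}(\Omega;\So)$.

By Lemma \ref{local}(a), $\langle Jv,\eta\rangle=\langle\mu,\eta\rangle$ for all $\eta\in C^\infty_c(\Omega)$ that are constant near each $x_k$. Every test function is a uniform limit of such functions, with gradients converging boundedly a.e. As $j(v)\in L^1(\Omega)$, it follows that $Jv=\mu$, and so $v\in\D_M$.

Now let $\sigma\to0$ in \eqref{key}. Since $\W(v)>-\infty$, we find that $\Ho(S_u)<+\infty$. Together with $\nabla u\in L^1(\Omega)$, this gives $u\in SBV(\Omega;\So)$. Therefore $u\in\D^n_M$, and
\begin{equation}\label{key2}
\Fn_0(u)\le\Lambda .
\end{equation}
\end{proof}

\subsection{Proof of (ii): $\Gamma$-liminf inequality}
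We may pass to a subsequence along which the lower limit is a limit $\Lambda$, and assume that $\Lambda<+\infty$. Then \eqref{energybound} holds, and the preceding proof applies with $\mu=Ju^n$. The limit field found there is $u$, so \eqref{key2} is the claim. \qed

\subsection{Proof of (iii): $\Gamma$-limsup inequality}
Fix $u\in\D^n_M$, let $\mu=Ju^n$, and write $u^n=e^{i\psi}v_\mu$ as in Lemma \ref{phase}. Then
\[
u=e^{i\psi/n}w,\qquad\text{where }w\in SBV(\Omega;\So)\text{ and }w^n=v_\mu .
\]
Since $e^{i\psi/n}\in W^{1,1}(\Omega;\So)$, the maps $u$ and $w$ have the same jump set and the same normal, up to sign and to $\Ho$-null sets. We put
\[
\ell=\int_{S_u}|\nu_u|_1\,\ud\Ho=\int_{S_w}|\nu_w|_1\,\ud\Ho ,
\]
and we denote by $\Omega'$ the open $3\ep$-neighborhood of $\Omega$. The first lemma samples $w$ on a well-chosen translate of the lattice.

\begin{lemma}\label{sample}
There are $y_\ep\in\ep Q$, $w_\ep:\Omega^0_\ep\to\So$ and $X_\ep\subset\Omega^1_\ep$ such that
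\begin{gather}
w_\ep\to w\ \text{ in }L^1_\loc(\Omega),\qquad\limsup_{\ep\to0}\ep\,\#X_\ep\le\ell,\label{s1}\\
w_\ep(p)^n=v_\mu(p+y_\ep)\ \text{ on }\Omega^0_\ep,\qquad|\ud w_\ep(b)|\le\int_{b+y_\ep}|\nabla v_\mu|\,\ud\Ho\ \text{ for }b\in\Omega_\ep^1\setminus X_\ep.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Extension.} We extend $w$ to an $n$-th root of $v_\mu$ in $SBV_\loc(\R^2)$, with jump set of locally finite length and with $\Ho(S_w\cap\partial\Omega)=0$.

From each $x_k$ draw a half-line that meets $\partial\Omega$ in an $\Ho$-null set; all but countably many directions will do. Using branches of $\theta(\cdot-x_k)$ cut along these half-lines, we get an $n$-th root $w_*\in SBV_\loc(\R^2)$ of $v_\mu$ that is smooth off them. In $\Omega$ we have $w=w_*e^{2\pi im/n}$ with $m\in BV(\Omega;\{0,\dots,n-1\})$. Extend $m$ by Theorem \ref{ext}. The coarea formula gives
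\[
\int_0^1\big|D\lfloor m+t\rfloor\big|(B)\,\ud t\le|Dm|(B)\qquad\text{for every Borel set }B .
\]
So, for some $t\in(0,1)$, the integer-valued function $\lfloor m+t\rfloor$ has finite variation and none on $\partial\Omega$. It equals $m$ in $\Omega$, and $w_*e^{2\pi i\lfloor m+t\rfloor/n}$ is the required extension. We fix a Borel representative of it.

\emph{Step 2: Averaging.} For $y\in\ep Q$, set
\[
N(y)=\sum_L\#\big(S_w\cap\Omega'\cap(L+y)\big),\qquad\Delta(y)=\sum_{p\in\Omega^0_\ep}\int_{p+\ep Q}|w(p+y)-w(x)|\,\ud x ,
\]
where $L$ runs over the horizontal and vertical lines of $\ep\Z^2$. By Theorem \ref{slice}, the mean of $\ep N$ over $\ep Q$ is $\int_{S_w\cap\Omega'}|\nu_w|_1\,\ud\Ho$, which tends to $\ell$ by Step 1. By the Poincar\'e inequality in each cell, the mean of $\Delta$ is at most $C\ep|Dw|(\Omega')\le C\ep$. Hence
\begin{equation}\label{choice}
\ep N(y)+\ep^{-1/2}\Delta(y)\le\ell+o(1)
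\end{equation}
on a set of $y$ of positive measure.

By Theorem \ref{slice} and Fubini's theorem, a.e.\ $y$ has two further properties. First, $w(p+y)^n=v_\mu(p+y)$ at all lattice points. Second, whenever the relative interior of $b+y$ misses $S_w$, the difference of the values of $w$ at the endpoints of $b+y$ is the integral of its tangential derivative, whose modulus is at most $\frac1n|\nabla v_\mu|$.

Choose $y_\ep$ with these properties and satisfying \eqref{choice}. Put $w_\ep(p)=w(p+y_\ep)$, and let $X_\ep$ be the set of $b\in\Omega^1_\ep$ such that the relative interior of $b+y_\ep$ meets $S_w$. Then \eqref{s2} holds. Since $\#X_\ep\le N(y_\ep)$, \eqref{choice} gives \eqref{s1}.
\end{proof}

The second lemma is the construction for a smooth phase $\phi$ in place of $\psi$.

\begin{lemma}\label{build}
Let $\phi\in C_c^\infty(\R^2)$ be real and let $\delta>0$. There are $\ffi_\ep$ such that $\mu_\ep\flt\mu$, $u_\ep\to e^{i\phi/n}w$ in $L^1_\loc(U)$, and
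\begin{align}
\limsup_{\ep\to0}\big(\Fn_\ep(\ffi_\ep)-M\pi|\log\ep|\big)&\le\W(e^{i\phi}v_\mu)+M\gamma+\ell+\delta,\label{b1}\\
\limsup_{\ep\to0}\Fn_\ep(\ffi_\ep,A)&\le\frac12\int_{\overline A}|\nabla(e^{i\phi}v_\mu)|^2\,\ud x+\ell\qquad\text{for all }A\Subset U.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
We fix a large integer $R\ge8$ and then let $\ep\to0$. The constants $C$ may depend on $\phi$, but not on $R$ or $\ep$.

\emph{Step 1: Construction.} Let $\theta^R:\Z^2\to\R$ be a minimizer for $\gamma_R$, extended by $\theta$. Choose $a_k\in\ep\Z^2$ with $|a_k-x_k|\le\ep$, and set
\[
\Theta_\ep(p)=\phi(p)+\sum_kd_k\,\theta^R\Big(\frac{p-a_k}\ep\Big).
\]
Define $\ffi_\ep(p)$ by requiring that
\begin{equation}\label{round}
e^{i\ffi_\ep(p)}\ \text{ is an $n$-th root of }e^{i\Theta_\ep(p)}\text{ nearest to }e^{i\phi(p)/n}w_\ep(p).
\end{equation}
Then $\vth_\ep=\Theta_\ep$ modulo $2\pi$. So $\mu_\ep$ and $\Fs_\ep(\vth_\ep)$ can be computed from $\Theta_\ep$. We shall use
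\[
r(x)=\min\{1,|x-a_1|,\dots,|x-a_M|\},\qquad\omega_\ep=\nabla\phi+\sum_kd_k\nabla\theta(\cdot-a_k),
\]
which satisfy $|\omega_\ep|\le C/r$ and $|\nabla\omega_\ep|\le C/r^2$.

\emph{Step 2: The strings.} For $z,z'\in\So$, some $n$-th root of $z$ lies within distance $|z-z'|$ of any given $n$-th root of $z'$. Hence, if $r(p)>R\ep$, \eqref{round} and \eqref{s2} give
\begin{equation}\label{close}
|u_\ep(p)-e^{i\phi(p)/n}w_\ep(p)|\le\Big|\prod_ke^{id_k\theta(p-a_k)}-v_\mu(p+y_\ep)\Big|\le\frac{C\ep}{r(p)} .
\end{equation}
By \eqref{s1}, it follows that $u_\ep\to e^{i\phi/n}w$ in $L^1_\loc(U)$.

If $b\notin X_\ep$ and $r>R\ep$ at both endpoints of $b$, then \eqref{close} and \eqref{s2} give $|\ud u_\ep(b)|\le C/R+C\ep$. For large $R$ and small $\ep$, such a bond is not a jump bond. So $\#JB_\ep\le\#X_\ep+CR^2$, and
\begin{equation}\label{strings}
\limsup_{\ep\to0}\ep\,\#JB_\ep\le\ell .
\end{equation}

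\emph{Step 3: The $XY$ energy.} Call the elements of the sets $(B_{R\ep}(a_k))^1_\ep$ \emph{core bonds}, and the other bonds of $\Omega^1_\ep$ \emph{outer bonds}. On a core bond around $a_k$, all terms of $\Theta_\ep$ except the $k$-th term of the sum have increments $O(\ep)$ modulo $2\pi$. The number of core bonds does not depend on $\ep$, and $F$ is even, periodic and continuous. Hence the total $XY$ energy of the core bonds tends to $M\gamma_R$.

Let $b=[p,p+\ep e_l]$ be an outer bond. Its endpoints are not interior to any $(B_{R\ep}(a_k))_\ep$. Thus $r\ge(R-2)\ep$ at both of them, and $\theta^R$ may be replaced there by $\theta$. Consequently,
\[
\ud\Theta_\ep(b)=t_b:=\int_b\omega_\ep\cdot e_l\,\ud\Ho\quad\text{modulo }2\pi .
\]
We have $|t_b|\le C\ep/r(p)$ and $|t_b-\ep\,\omega_\ep(x)\cdot e_l|\le C\ep^2/r(p)^2$ for all $x\in p+\ep Q$. Since $F(t)\le\frac12t^2+C|t|^3$ on $\R$, we obtain
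\begin{equation}\label{outer}
F(\ud\Theta_\ep(b))\le\frac12\int_{p+\ep Q}(\omega_\ep\cdot e_l)^2\,\ud x+\frac{C\ep^3}{r(p)^3}.
\end{equation}
Near $\overline A\subset U$, the function $r$ is bounded away from zero and $\omega_\ep\to j(e^{i\phi}v_\mu)$ uniformly. So \eqref{outer}, \eqref{strings} and \eqref{compare} prove \eqref{b2}.

Now sum \eqref{outer} over all outer bonds. Since $\sum_{q\in\Z^2,\,|q|\ge R-2}|q|^{-3}\le C/R$, the error terms add up to at most $C/R+C\ep$. With $\tau=(R-4)\ep$, we get
\[
\Fs_\ep(\Theta_\ep)\le M\gamma_R+\frac12\int_{\Omega'\setminus\bigcup_kB_\tau(a_k)}|\omega_\ep|^2\,\ud x+\frac CR+o(1).
\]
For a fixed $\sigma$, by \eqref{annulus}, the second term on the right equals
\[
\frac12\int_{\Omega'\setminus\bigcup_kB_\sigma(a_k)}|\omega_\ep|^2\,\ud x+M\pi\log\frac\sigma\tau+\frac12\sum_k\int_{B_\sigma(a_k)\setminus B_\tau(a_k)}|\omega_\ep-d_k\nabla\theta(\cdot-a_k)|^2\,\ud x .
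\]
These integrands are uniformly bounded. By dominated convergence and \eqref{Wformula}, the expression is $\W(e^{i\phi}v_\mu)-M\pi\log\tau+o(1)$. Therefore
\[
\limsup_{\ep\to0}\big(\Fs_\ep(\Theta_\ep)-M\pi|\log\ep|\big)\le\W(e^{i\phi}v_\mu)+M\big(\gamma_R-\pi\log(R-4)\big)+\frac CR .
\]
For large $R$, this gives \eqref{b1}, by \eqref{gamma}, \eqref{strings} and \eqref{compare}.

\emph{Step 4: The vorticity.} For large $R$, outer bonds satisfy $|t_b|<\pi$, so $\del\Theta_\ep(b)=t_b$. Hence the sum of $\alpha$ over a lattice square bounded by outer bonds is $\frac1{2\pi}$ times the circulation of $\omega_\ep$ along its boundary. This is $0$ for a cell with four outer edges, and $d_k$ for the square $a_k+[-2R\ep,2R\ep]^2$. So $\mu_\ep$ is carried by these $M$ squares. On the $k$-th square it has mass $\pi d_k$ and total variation at most $CR^2$. It follows that $\|\mu_\ep-\mu\|_{\mathrm{flat}}\le CR^3\ep\to0$.
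\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Choose $\phi_h\in C_c^\infty(\R^2)$ converging to $\psi$ in $H^1_\loc(U)$. If $\W(u^n)<+\infty$, then by Lemma \ref{phase} we can choose them converging in $H^1(\Omega)$, so that $\W(e^{i\phi_h}v_\mu)\to\W(u^n)$. In both cases $e^{i\phi_h/n}w\to u$ in $L^1_\loc(U)$. Let $A_m\Subset U$ be open sets increasing to $U$, and put
\[
K_m=1+\ell+\sup_h\frac12\int_{\overline A_m}|\nabla(e^{i\phi_h}v_\mu)|^2\,\ud x<+\infty .
\]
Let $\ffi^h_\ep$ be given by Lemma \ref{build} with $\phi=\phi_h$ and $\delta=\frac1h$. Choose $\ep_h\downarrow0$ such that, for $\ep\le\ep_h$,
\begin{gather*}
\|\mu(n\ffi^h_\ep)-\mu\|_{\mathrm{flat}}+\|e^{i\ffi^h_\ep}-e^{i\phi_h/n}w\|_{L^1(A_h)}\le\tfrac1h,\\
\Fn_\ep(\ffi^h_\ep,A_m)\le K_m\quad\text{for }m\le h,\\
\Fn_\ep(\ffi^h_\ep)-M\pi|\log\ep|\le\W(e^{i\phi_h}v_\mu)+M\gamma+\ell+\tfrac2h .
\end{gather*}
Set $\ffi_\ep=\ffi^h_\ep$ for $\ep_{h+1}<\ep\le\ep_h$. Then $\mu_\ep\flt\mu$ and $u_\ep\to u$ in $L^1_\loc(U)$, and the energies are bounded on each $A_m$ for small $\ep$. By Lemma \ref{local}, $\hat u_\ep\weakly u$ in $SBV^2_\loc(U)$. Since $|\hat u_\ep|\le1$, the convergence also holds in $L^1(\Omega)$. Finally,
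\[
\limsup_{\ep\to0}\big(\Fn_\ep(\ffi_\ep)-M\pi|\log\ep|\big)\le\Fn_0(u).
\]
This is trivial if $\W(u^n)=+\infty$, and otherwise it follows from the choice of $\phi_h$. Part (ii) gives the reverse inequality for the lower limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R. Alicandro, M. Cicalese, Variational analysis of the asymptotics of the $XY$ model, \emph{Arch. Ration. Mech. Anal.} 192 (2009), 501--536.

\bibitem{ACP} R. Alicandro, M. Cicalese, M. Ponsiglione, Variational equivalence between Ginzburg--Landau, $XY$ spin systems and screw dislocations energies, \emph{Indiana Univ. Math. J.} 60 (2011), 171--208.

\bibitem{ADGP} R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione, Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 269--330.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

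\bibitem{Bach} A. Bach, Emergence of topological and geometric defects in the $\Gamma$-limit of discrete energies, \emph{Math. Eng.} (2025); cvgmt preprint 6924.

\bibitem{BCGO} A. Bach, M. Cicalese, A. Garroni, G. Orlando, Stacking faults in the limit of a discrete model for partial edge dislocations, arXiv:2407.03975.

\bibitem{BC} R. Badal, M. Cicalese, Renormalized energy between fractional vortices with topologically induced free discontinuities on 2-dimensional Riemannian manifolds, arXiv:2204.01840.

\bibitem{BCDP} R. Badal, M. Cicalese, L. De Luca, M. Ponsiglione, $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects, \emph{Comm. Math. Phys.} 358 (2018), 705--739; arXiv:1612.03128.

\bibitem{BeChGo} G. Bellettini, A. Chambolle, M. Goldman, The $\Gamma$-limit for singularly perturbed functionals of Perona--Malik type in arbitrary dimension, arXiv:1301.5170.

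\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{BCG} A. Braides, S. Conti, A. Garroni, Density of polyhedral partitions, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 28.

\bibitem{Ch95} A. Chambolle, Image segmentation by variational methods: Mumford and Shah functional and the discrete approximations, \emph{SIAM J. Appl. Math.} 55 (1995), 827--863.

\bibitem{Ch99} A. Chambolle, Finite-differences discretizations of the Mumford--Shah functional, \emph{M2AN Math. Model. Numer. Anal.} 33 (1999), 261--288.

\bibitem{DI} J. D\'avila, R. Ignat, Lifting of $BV$ functions with values in $S^1$, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 159--164.

\bibitem{GMM} M. Goldman, B. Merlet, V. Millot, A Ginzburg--Landau model with topologically induced free discontinuities, \emph{Ann. Inst. Fourier} 70 (2020), 2583--2675; arXiv:1711.08668.

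\bibitem{IJ} R. Ignat, R. L. Jerrard, Renormalized energy between vortices in some Ginzburg--Landau models on 2-dimensional Riemannian manifolds, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1577--1666.

\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\end{thebibliography}

\end{document}
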